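\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Convex minorants and the phase transition of multi-source invasion percolation on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Invasion percolation started from $k$ sources splits the randomly weighted complete graph on $n$ vertices into $k$ trees. We prove the conjecture of Addario-Berry and Barrett that, for $k\sim cn^{1/3}$, the sizes of the trees divided by $n$ converge to a non-degenerate random partition of the unit mass into infinitely many parts. The limit is built from convex minorants of a Brownian motion with parabolic drift, following the construction of the continuum minimum spanning tree by Broutin and Marckert.

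The same representation gives sharp results on both sides of the transition, where only upper bounds were available. For $1\ll k\ll n^{1/3}$, the sizes of all trees but the largest, divided by $k^3$, converge to an explicit Cox process. For $n^{1/3}\ll k\ll n$, the largest tree has $(\kappa+o(1))(n/k)^{3/2}\log(k^3/n)$ vertices, where the constant $\kappa$ is given by a differential equation.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Consider a finite connected graph with distinct edge weights, in which some vertices are declared to be \emph{sources}. Invasion percolation starts from the sources, and repeatedly adds the lightest edge between an invaded vertex and a vertex that is not yet invaded. It ends with a spanning forest that has one source in each tree. With a single source, this is Prim's algorithm for the minimum spanning tree. We take the complete graph on $[n]=\{1,\dots,n\}$, i.i.d.\ continuous weights, and the sources $1,\dots,k$ with $k=k(n)$. Let $L_{n,1}\ge L_{n,2}\ge\cdots$ be the sizes of the trees, completed with zeros.

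Logan, Molloy and Pra{\l}at \cite{LMP} proved that $L_{n,1}/n\to1$ in probability if $k\ll n^{1/3}$, and Addario-Berry and Barrett \cite{AB} proved that $L_{n,1}/n\to0$ if $k\gg n^{1/3}$. It is conjectured in \cite{AB} that, if $k/n^{1/3}\to c$, then $L_{n,1}/n$ has a non-degenerate limit, and that $(L_{n,i}/n)_{i\ge1}$ converges to a random sequence in $(0,1)$ with sum one. Our first result proves this and identifies the limit.

Let $W$ be a standard Brownian motion and $X_s=W_s-s^2/2$. For $c>0$, define
\begin{equation}\label{eq:Z}
\varphi(s)=-\frac{c+X_s}{s}\qquad\text{and}\qquad Z=\Big\{s>0:\varphi(s)=\sup_{0<u\le s}\varphi(u)\Big\}.
\end{equation}
Thus $s\in Z$ when the segment from $(0,-c)$ to $(s,X_s)$ stays below the graph of $X$. Equivalently, once the value at the origin is lowered to $-c$, the convex minorant on $[0,s]$ has a single face. We call \emph{blocks} the connected components of $(0,\infty)\setminus Z$. Independently for each block $(g,d)$, choose a uniform point in $(0,g)$, and link the block to the one containing that point. A \emph{cluster} is the union of the blocks in a connected component of the resulting graph.

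\begin{thm}\label{thm:critical}
Let $c\in(0,\infty)$. Almost surely there are infinitely many clusters, each cluster $T$ has a density
\[\theta(T)=\lim_{s\to\infty}\frac{|T\cap(0,s)|}{s}>0,\]
and the densities sum to one. Let $\theta_1\ge\theta_2\ge\cdots$ be their ranked sequence. Then $\theta_1$ is not almost surely constant and, if $k/n^{1/3}\to c$,
\[(L_{n,i}/n)_{i\ge1}\xrightarrow[n\to\infty]{}(\theta_i)_{i\ge1}\]
in distribution in $\ell^1$.
\end{thm}

With fewer sources one tree contains almost every vertex, and we find the limit law of all the others. Let $\mathsf K_{1/3}$ be the modified Bessel function of the second kind. For $\lambda>0$, define a measure on $(0,\infty)$ by
\[\mu_\lambda(dx)=\frac{\lambda}{\pi\sqrt3}\,e^{-4\lambda^3x/9}\,\mathsf K_{1/3}(4\lambda^3x/9)\,\frac{dx}{x}.\]
For $w\ge0$, let $\Phi_\lambda(w)$ be the non-negative solution of
\begin{equation}\label{eq:cubic}
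\Phi\,(\Phi+3\lambda)^2=9w/2.
\end{equation}

\begin{thm}\label{thm:few}
Suppose that $k\to\infty$ and $k=o(n^{1/3})$. Let $\Lambda$ be exponential with rate $2$ and, given $\Lambda$, let $\xi_1\ge\xi_2\ge\cdots$ be the atoms of a Poisson process with intensity $\mu_\Lambda$. Then
\[(L_{n,i+1}/k^3)_{i\ge1}\xrightarrow[n\to\infty]{}(\xi_i)_{i\ge1}\]
in distribution in $\ell^1$. In particular, for every $w\ge0$,
\[\bE\big[e^{-w(n-L_{n,1})/k^3}\big]\xrightarrow[n\to\infty]{}\int_0^\infty2e^{-2\lambda-\Phi_\lambda(w)}\,d\lambda.\]
\end{thm}

With more sources the size of the largest tree is concentrated. For $\lambda\in\R$, set $a(\lambda)=\sqrt{\lambda^2+2}$ and $\rho(\lambda)=\lambda+a(\lambda)$. There is a unique positive function $y$ on $\R$ such that
\begin{equation}\label{eq:y}
y'=\rho/y-1\qquad\text{and}\qquad y(-\infty)=0
\end{equation}
(Lemma~\ref{lem:ode}), and we define
\[\kappa=\int_\R\frac{d\lambda}{\rho\,a\,(a+y)^2}\in(0,\infty).\]
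A rough numerical integration, which plays no role in the proofs, gives $\kappa\approx0.70$.

\begin{thm}\label{thm:many}
Suppose that $k/n^{1/3}\to\infty$ and $k=o(n)$. Then, in probability,
\[\frac{L_{n,1}}{(n/k)^{3/2}\log(k^3/n)}\xrightarrow[n\to\infty]{}\kappa
\qquad\text{and}\qquad
\frac{k^{3/2}}{n^{5/2}}\sum_{i\ge1}L_{n,i}^2\xrightarrow[n\to\infty]{}\frac{\pi}{2\sqrt2}.\]
\end{thm}

Up to taking subsequences, the three theorems cover the whole range $1\ll k\ll n$. They concern the sizes of the trees, and we do not study the trees as metric spaces.

\subsection{Motivation and history of related results}

\noindent\textsc{About multi-source invasion.}
The same partition of $[n]$ is obtained by running the Erd\H{o}s--R\'enyi process and rejecting every edge that would connect two sources. It was introduced in this form in \cite{LMP}, as the output of a greedy algorithm for the multiway cut problem. The main question raised there is to describe the sizes of the parts. The authors prove that, with high probability, $n-L_{n,1}=O(\omega k^3\log(n^{1/3}/k))$ for $k\ll n^{1/3}$ and any $\omega\to\infty$, and that
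\[L_{n,1}=O\Big((n/k)^{3/2}\log^2n\,\sqrt{\log(k/n^{1/3})}\Big)\]
for $n^{1/3}(\log n)^{4/3}(\log\log n)^{1/3}\ll k\ll n/\log n$. The logarithmic gap in the location of the transition was closed in \cite{AB}, by a study of a fragmentation of critical components that gives no rate. To our knowledge, these were the best results so far. The paper \cite{LMP} also asks for the final number of edges of the process, which is $\sum_i\binom{L_{n,i}}2$. Theorems~\ref{thm:critical} and~\ref{thm:many} give its asymptotics at and above the transition.

\medskip
\noindent\textsc{About the minimum spanning tree.}
The scaling limit of the minimum spanning tree was obtained in \cite{ABGM}, building on the description of critical random graphs by Aldous \cite{Aldous}. Broutin and Marckert \cite{BM23} then gave an explicit construction, whose main idea we borrow. When the vertices are listed in Prim order, the components are intervals, their mergers are read from the convex minorants of one path, and the remaining randomness consists of independent uniform join points. Our densities are also modelled on their construction of the mass measure. The branching process behind Theorem~\ref{thm:few} is the weight process of Angel and S\'enizergues \cite{AS}, a continuum version of the aggregation process of Addario-Berry \cite{Ad}.

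\medskip
\noindent\textsc{About the other tools.}
Encodings of the multiplicative coalescent by the tilts of one path appear in \cite{Arm,BM16,Limic,MR}. The discrete version we use is the construction of Sellke \cite{Sellke}, read at all parameters at once. That the trees grow like an urn was observed and used in \cite{LMP}. Such time-dependent urns go back to Pemantle \cite{Pem}, and their genealogy is a coalescent with multiple collisions in the spirit of \cite{Pitman}.

\subsection{Intuition and techniques}

Raise a threshold $t$, and watch the set of vertices connected to a source by edges of weight at most $t$. This set grows by absorbing whole components, each of which joins the tree of a uniformly random earlier vertex. Its size is the first passage time of a walk that starts at height $k$ and is tilted according to $t$. The number of sources therefore only moves the point from which the convex minorant is drawn. This explains the point $(0,-c)$ in \eqref{eq:Z}.

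Two vertices are in the same tree when their sequences of join points meet before reaching the sources. A component that makes up a fraction $x$ of the current set merges two such sequences with probability $x^2$. We show that the sum of these squares comes from a window of times around $t=1$, whose width is $1/k$, $n^{-1/3}$ or $(k/n)^{1/2}$ according to the regime.

For $k\sim cn^{1/3}$, finitely many blocks carry most of the sum, and they converge to those of $Z$. For $k\ll n^{1/3}$, a single source captures the giant component, and the other trees then grow like a branching process whose Laplace transform can be computed. For $k\gg n^{1/3}$, the total size is deterministic to first order, and the largest tree is a large deviation. We bound it from above with an exponential supermartingale. The matching lower bound comes from a large block that subsequently grows unusually fast.

\subsection{Organization of the paper}

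Section~\ref{sec:blocks} sets up the representation, and Section~\ref{sec:estimates} contains the estimates shared by the three regimes. Sections~\ref{sec:critical}, \ref{sec:few} and~\ref{sec:many} prove Theorems~\ref{thm:critical}, \ref{thm:few} and~\ref{thm:many}, and are independent of one another. Two analytic lemmas are in the appendix.

{\small\tableofcontents}

\section{Notation}

Only the order of the weights matters, so we take them exponential with mean $n$. Let $\cG_t$ be the graph formed by the edges of weight at most $t$. Let $V_t$ be the set of vertices connected to a source in $\cG_t$, and $R_t=\#V_t$. We write $N_t(i)$ for the number of vertices of $V_t$ in the tree of the source $i$, and $f_t(i)=N_t(i)/R_t$. The final size of this tree is $nf_\infty(i)$. We always assume that $k\to\infty$ and $k=o(n)$.

For an integer $r<n$, let $C(r,t)$ be distributed like the size of the component of a given vertex in the random graph $G(n-r,1-e^{-t/n})$. It is stochastically decreasing in $r$. We set
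\[\alpha(r,t)=1-t(1-r/n),\qquad\psi(x)=e^x-1-x,\qquad\nu_a(dx)=\frac{e^{-a^2x/2}}{\sqrt{2\pi x^3}}\,dx\quad(x>0).\]
Note that $\psi(px)\le p^2\psi(x)$ for $x\ge0$ and $|p|\le1$. For $a>0$ and $v\le a^2/2$,
\begin{equation}\label{eq:nu}
\int(e^{vx}-1)\nu_a(dx)=a-\sqrt{a^2-2v},\qquad\int x\,\nu_a(dx)=\frac1a,\qquad\int x^2\nu_a(dx)=\frac1{a^3}.
\end{equation}
Lebesgue measure is denoted by $|\cdot|$, and $c_1,c_2$ are absolute constants. An event holds with high probability (w.h.p.) if its probability tends to one.

\section{Blocks, join points and lineages}\label{sec:blocks}

\subsection{The growth process}

The invasion exhausts $V_t$ before any other vertex, and uses only edges of weight at most $t$ to do so. Hence, if the vertices are ranked in order of invasion, $V_t$ consists of the ranks $1,\dots,R_t$. At a jump time $t$ of $R$, the \emph{block} $V_t\setminus V_{t-}$ is a component of $\cG_{t-}$, and exactly one edge of weight at most $t$ links it to $V_{t-}$. The end of this edge in $V_{t-}$ is the \emph{join vertex}, and the whole block belongs to the tree of that vertex. Let $\cF_t$ be generated by the times, sizes and ranks of the join vertices of the blocks up to time $t$.

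\begin{lem}\label{lem:growth}
With respect to $(\cF_t)$, each vertex of $V_t$ becomes the join vertex of a new block at rate $1-R_t/n$, and the size of this block is distributed like $C(R_t,t)$. In particular $R$ is a Markov chain and, given $R$, the ranks of the join vertices are independent, the one at time $t$ being uniform in $[R_{t-}]$.
\end{lem}
\begin{proof}
For a fixed set $V$, the event $\{V_t=V\}$ and the history up to time $t$ on this event depend only on the edges of weight at most $t$ with an end in $V$. Given this information, the weights of the edges between $V$ and its complement are $t$ plus exponentials, the weights inside the complement are exponentials, and all are independent. Each vertex of $V$ has $n-R_t$ edges to the complement, and each of them appears at rate $1/n$. The new block is the component of the other end in the graph induced on the complement.
\end{proof}

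The process $R$ can be read from a single path. Take $n-k$ independent exponential variables with mean $n$, and let $Q(s)$ be the number of those that are at most $s$.

\begin{lem}\label{lem:tilt}
As a process in $t$, $R_t$ is distributed like $\min\{r\ge0:k+Q(tr)\le r\}$. The minimum is an integer, and equality holds there.
\end{lem}
\begin{proof}
The function $r\mapsto k+Q(tr)-r$ is right-continuous with no negative jumps, which gives the second claim. The minimum is non-decreasing and right-continuous in $t$. Suppose that it equals $r$ at time $t$. This event and the past are determined by $Q$ on $[0,tr]$, and the $n-r$ remaining variables are $tr$ plus independent exponentials. The next jump occurs at the time $\tau$ when $\tau r$ reaches one of them, hence at rate $r(n-r)/n$.

The size of the jump is $\min\{m:1+Q'(\tau m)\le m\}$, where $Q'$ counts $n-r-1$ fresh exponentials. Each unit increase of $m$ finds each remaining variable with probability $1-e^{-\tau/n}$. This is the usual exploration of a component, so the size is distributed like $C(r,\tau)$. We have recovered the chain of Lemma~\ref{lem:growth}.
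\end{proof}

Whenever a statement involves only $R$, we assume that $R$ is given by Lemma~\ref{lem:tilt}. Let $q(s)=\bE Q(s)=(n-k)(1-e^{-s/n})$. The process $M_s=e^{s/n}(n-k-Q(s))$ is a martingale with variance $(n-k)(e^{s/n}-1)$, and $Q(s)-q(s)=e^{-s/n}(M_0-M_s)$. Also, $Q(s)/q(s)$ is a reverse martingale with variance at most $1/q(s)$. Kolmogorov's inequality gives, for $0<s_0\le n$ and $\eta>0$,
\begin{equation}\label{eq:kolm}
\bP\Big(\sup_{s\le s_0}|Q(s)-q(s)|>\eta\Big)\le\frac{2s_0}{\eta^2},\qquad
\bP\Big(\sup_{s\ge s_0}\Big|\frac{Q(s)}{q(s)}-1\Big|>\eta\Big)\le\frac1{\eta^2q(s_0)}.
\end{equation}

\subsection{Lineages}

We treat the discrete and continuous forests together. Let $Z$ be any deterministic closed subset of $(0,\infty)$ with measure zero. Its blocks are the components $b=(g,d)$ of its complement with $g,d\in Z$. We write
\[x_b=1-g/d\qquad\text{and}\qquad\sigma(u,s)=\sum_{b\subseteq(u,s)}x_b^2.\]
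Each block has an independent \emph{join point}, uniform in $(0,g)$, and $\cJ_u$ is generated by the join points of the blocks in $(0,u)$. The \emph{lineage} of a point starts at that point, and moves repeatedly to the join point of the current block. For $u\in Z$, let $\pi_u(z)$ be the first point of the lineage of $z$ in $(0,u)$. It is a.s.\ well defined for almost every $z<\sup Z$, since each step lands in $(0,u)$ with probability at least $u/z$.

For $x_1,\dots,x_m\in[0,1]$, let $P_j(x_1,\dots,x_m)$ be the law of the following partition of $[j]$. Start from singletons and, for $l=m,\dots,1$, select each current class independently with probability $x_l$ and merge the selected ones. This law is continuous in $x_1,\dots,x_m$.

\begin{lem}\label{lem:lineage}
Let $u<s$ be points of $Z$, and let $z_1,\dots,z_j$ be independent and uniform in $(0,s)$. Let $\Pi$ be the partition of $[j]$ according to the values of $\pi_u(z_i)$.
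\begin{compactenum}[i)]
\item Given $\Pi$ and $\cJ_u$, the values attached to the classes are independent and uniform in $(0,u)$. Moreover $\Pi$ is independent of $\cJ_u$.
\item Two given indices are in the same class with probability at most $\sigma(u,s)$.
\item Let $\cB$ be a finite set of blocks in $(u,s)$, listed from left to right. The total variation distance between the law of $\Pi$ and $P_j(x_b,b\in\cB)$ is at most $j^2\sum_{b\notin\cB}x_b^2$.
\item Let $E\subseteq(0,u)$ be a $\cJ_u$-measurable set, $f=|E|/u$ and $f'=|\{z<s:\pi_u(z)\in E\}|/s$. Then $\bE[f'\,|\,\cJ_u]=f$ and $\bE[(f'-f)^2\,|\,\cJ_u]\le f\sigma(u,s)$.
\end{compactenum}
\end{lem}
\begin{proof}
\emph{i)} Consider the $z_i$ and the join points of the blocks in $(u,s)$, which are independent of $\cJ_u$. Reveal which of them fall in $(0,u)$, and the values of all the others. This determines, for each $i$, which variable is $\pi_u(z_i)$. The variables in $(0,u)$ are still independent and uniform, and in particular distinct.

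\emph{ii)} If two lineages merge, they visit a common block in $(u,s)$. For the rightmost such block $b=(g,d)$, their first points in $(0,d)$ are distinct and both lie in $b$. By \emph{i)}, this has probability at most $x_b^2$.

\emph{iii)} Cut $(u,s)$ at the ends of the blocks of $\cB$, and follow the lineages through the pieces from right to left. By \emph{i)}, the distinct lineages reaching a piece $(u',s')$ are independent and uniform in $(0,s')$. A block of $\cB$ therefore acts as in the definition of $P_j$. By \emph{ii)}, any other piece causes a merger with probability at most $j^2\sigma(u',s')$.

\emph{iv)} Apply \emph{i)} with $j=1$ and $j=2$. The first two conditional moments of $f'$ are $f$ and $pf+(1-p)f^2$, where $p\le\sigma(u,s)$ by \emph{ii)}.
\end{proof}

Identify the vertex of rank $r$ with $(r-1,r)$. By Lemma~\ref{lem:growth}, given $R$, the discrete forest is described by this construction with $Z$ equal to the range of $R$. In that case we write $x_t=1-R_{t-}/R_t$, and $\sigma_n(J)=\sum_{t\in J}x_t^2$ for a set of times $J$. If $f_t$ is the sum of the $f_t(i)$ over an $\cF_t$-measurable set of sources, then \emph{iv)} reads
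\begin{equation}\label{eq:urn}
\bE\big[(f_\infty-f_t)^2\,\big|\,R,\cF_t\big]\le f_t\,\sigma_n((t,\infty)).
\end{equation}

\section{Estimates for the growth process}\label{sec:estimates}

Away from $t=1$ we only need a lower bound on $R_t$. Define
\[B(t)=\frac{k}{2(1-t)}\quad\text{for }t<1,\qquad\qquad B(t)=n(1-t^{-3/2})\quad\text{for }t>1.\]

\begin{lem}[A lower barrier]\label{lem:barrier}
Let $\delta\in(0,1/2]$.
\begin{compactenum}[i)]
\item If $n\delta^2\ge3k$, then with probability at least $1-16/(k\delta)$ we have $R_t\ge B(t)$ for all $t\le1-\delta$.
\item With probability at least $1-c_2/(n\delta^3)-o(1)$, every $t>1$ such that $R_t\ge n\delta$ satisfies $R_t\ge B(t)$. The term $o(1)$ does not depend on $\delta$.
\end{compactenum}
\end{lem}

\begin{lem}[Sizes of the blocks]\label{lem:sizes}
Write $C=C(r,t)$, and suppose that $\alpha=\alpha(r,t)>0$.
\begin{compactenum}[i)]
\item We have $\bE C\le\alpha^{-1}$, $\bE C^2\le\alpha^{-3}$, and $\bE\psi(uC)\le c_1u^2\alpha^{-3}$ for $0\le u\le\alpha^2/4$.
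\item Suppose that $\eps\to0$, $n\eps^3\to\infty$, $t\to1$ and $\alpha/\eps\to a>0$. Let $h\ge0$ be continuous and non-decreasing, with $h(x)=O(xe^{vx})$ on $(0,\infty)$ for some $v<a^2/2$. Then $\eps^{-1}\bE h(\eps^2C)\to\int h\,d\nu_a$.
\item Under the assumptions of ii), if $s\to\infty$ and $s=O(\log(n\eps^3))$, then $\bP(\eps^2C\ge s)\ge\eps e^{-(a^2/2+o(1))s}$.
\end{compactenum}
\end{lem}

Since \emph{ii)} and \emph{iii)} hold along arbitrary sequences, they are uniform for $a$ in compact sets. The functions $h$ we use are continuous and monotone in a parameter, and \emph{ii)} is locally uniform in that parameter as well.

Before proving the lemmas, we record their main consequence. Let $\alpha_0(t)=1-t$ for $t<1$, and $\alpha_0(t)=1-t^{-1/2}$ for $t>1$. If $r\ge B(t)$, then $\alpha(r,t)\ge\alpha_0(t)$ and
\begin{equation}\label{eq:D}
\frac{1-r/n}{r\,\alpha(r,t)^3}\le D(t):=
\begin{cases}2k^{-1}\alpha_0(t)^{-2}&\text{if }t<1,\\ n^{-1}t^{-3/2}\alpha_0(t)^{-4}&\text{if }t>1.\end{cases}
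\end{equation}
For $\delta\le1$ we have $\alpha_0(1+\delta)\ge\delta/4$, and so
\begin{equation}\label{eq:intD}
\int_0^{1-\delta}D(t)\,dt\le\frac2{k\delta}\qquad\text{and}\qquad\int_{1+\delta}^\infty D(t)\,dt\le\frac{43}{n\delta^3}.
\end{equation}
When $R_t=r$, the compensator of $\sum x_t^2$ has density at most $r(1-r/n)\bE[C(r,t)^2]/r^2$. Therefore
\begin{equation}\label{eq:tails}
\bE\sum_{t\le1-\delta}x_t^2\mathbf 1_{R_{t-}\ge B(t)}\le\frac2{k\delta}
\qquad\text{and}\qquad
\bE\sum_{t>1+\delta}x_t^2\mathbf 1_{R_{t-}\ge B(t)}\le\frac{43}{n\delta^3}.
\end{equation}

\subsection{The lower barrier: Proof of Lemma~\ref{lem:barrier}}

\emph{i)} Let $s_0=k/(2\delta)$. For $s\le s_0$ we have $s-q(s)\le sk/n+s^2/(2n)\le k/4$. By \eqref{eq:kolm}, with the stated probability $Q(s)\ge s-k/2$ on $[0,s_0]$. Then, for $t\le1-\delta$ and $r<B(t)$, we have $k+Q(tr)\ge k/2+tr>r$.

\emph{ii)} Let $s(z)=nz(1-z)^{-2/3}$. It suffices to show that, with the stated probability,
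\begin{equation}\label{eq:curve}
k+Q(s(z))>nz\qquad\text{for all }z\in[\delta,1).
\end{equation}
Indeed, if $R_t=nz$ with $\delta\le z<1-t^{-3/2}$, then $tR_t>s(z)$, and \eqref{eq:curve} contradicts $k+Q(tR_t)=R_t$.

Comparing power series gives $s(z)/n\ge-\log(1-z)+z^2/6$. For $z\le1/2$, it follows that
\[k+q(s(z))\ge n(1-e^{-s(z)/n})\ge nz(1+z/13).\]
So \eqref{eq:curve} holds on $[\delta,1/2]$ as soon as $Q\ge(1-\delta/14)q$ on $[n\delta,\infty)$. By \eqref{eq:kolm}, this fails with probability at most $c_2/(n\delta^3)$.

For $z\ge1/2$, rewrite \eqref{eq:curve} as $M_{s(z)}/n<(1-z)e^{s(z)/n}$. The right-hand side does not depend on $n$, is at least $e^{1/24}$, and tends to infinity as $z\to1$. For fixed $z_1<1$, the left-hand side tends to $1$ in probability, uniformly on $[1/2,z_1]$. On $[z_1,1)$, the maximal inequality for the non-negative martingale $M$ bounds the probability of failure by a quantity that vanishes as $z_1\to1$.\qed

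\subsection{The sizes of the blocks: Proof of Lemma~\ref{lem:sizes}}

A Bernoulli variable with parameter $1-e^{-t/n}$ is dominated by a Poisson variable with mean $t/n$. Hence $C$ is dominated by the size $C^\star$ of a Poisson$(1-\alpha)$ Galton--Watson tree. The first two moments of $C^\star$ are $\alpha^{-1}$ and $\alpha^{-3}$, and by Stirling's formula
\begin{equation}\label{eq:borel}
\bP(C^\star=m)=\frac{((1-\alpha)m)^{m-1}e^{-(1-\alpha)m}}{m!}\le2m^{-3/2}e^{-\alpha^2m/2}.
\end{equation}
Together with $\psi(x)\le x^2e^x/2$, this proves \emph{i)}.

In the setting of \emph{ii)}, if $\eps^2m\to x>0$, then $\eps^{-3}\bP(C^\star=m)$ tends to the density of $\nu_a$ at $x$. By \eqref{eq:borel} and dominated convergence, \emph{ii)} holds for $C^\star$, which gives the upper bound for $C$. Summing over $s\le\eps^2m\le s+1$ shows that \emph{iii)} also holds for $C^\star$. For the lower bounds we count tree components. With $n'=n-r\sim n$ and $p=1-e^{-t/n}$,
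\begin{align*}
\bP(C=m)&\ge\binom{n'-1}{m-1}m^{m-2}p^{m-1}(1-p)^{m(n'-m)+\binom m2}\\
&=\bP(C^\star=m)\exp\Big(-\frac{\alpha m^2}{2n'}+O\Big(\frac mn+\frac{m^3}{n^2}\Big)\Big).
\end{align*}
The last factor tends to one uniformly for $\eps^2m\le(n\eps^3)^{1/3}$. This completes the proof of \emph{ii)} and \emph{iii)}.\qed

\section{The critical window}\label{sec:critical}

In this section $k/n^{1/3}\to c\in(0,\infty)$, and $Z$ is the set in \eqref{eq:Z}. Since $\varphi(0+)=-\infty$ and $\varphi(s)/s\to1/2$ at infinity, $Z$ accumulates at $0$ and at $\infty$. For a fixed $s$, the event $s\in Z$ forces $X_u-X_s\ge-(s-u)(c+X_s)/s$ for all $u<s$. This has probability zero by the law of the iterated logarithm, so $|Z|=0$ almost surely. Lemma~\ref{lem:lineage} thus applies conditionally on $X$.

Let $\cB_m$ be the finite set of blocks $b$ that meet $[1/m,m]$ and have $x_b>1/m$.

\begin{prop}[Convergence of the blocks]\label{pro:blocks}
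One can couple $X$ with the processes $R$, and associate with each block $b$ a jump time $t_n(b)$ for all large $n$, so that the following hold.
\begin{compactenum}[i)]
\item Almost surely $x_{t_n(b)}\to x_b$ for every $b$, and $t_n(b)<t_n(b')$ eventually if $b$ is to the left of $b'$.
\item For every $\eta>0$, $\lim_{m}\limsup_n\bP\big(\sum_{t\notin t_n(\cB_m)}x_t^2>\eta\big)=0$.
\item Almost surely $\sigma(0,\infty)<\infty$, and $\liminf u\,\sigma(u,\infty)=0$ as $u\to\infty$ in $Z$.
\end{compactenum}
\end{prop}

We first show how the theorem follows.

\subsection{The densities of the clusters: Proof of Theorem~\ref{thm:critical}}

We work conditionally on $X$. For a cluster $T$, let $F_s(T)=|T\cap(0,s)|/s$. Two blocks are in the same cluster exactly when their lineages meet. Hence, for $u\in Z$, the partition of $(0,u)$ into clusters is $\cJ_u$-measurable. Moreover every cluster meets $(0,u)$.

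\emph{Existence.} Fix a block $b$, and let $T$ be its cluster. By Lemma~\ref{lem:lineage} \emph{iv)}, $F_s(T)$ is a bounded martingale indexed by the points $s\in Z$ to the right of $b$. It is continuous in $s$, so it converges almost surely. Since $\sigma(0,\infty)<\infty$, the relative lengths of the blocks tend to zero at infinity. The limit $\theta(T)$ therefore exists along all real $s$. Enumerate the clusters through their traces on $(0,u)$. We get $\bE\sum_T\theta(T)=\bE\sum_TF_u(T)=1$, while $\sum_T\theta(T)\le1$ by Fatou's lemma. So the densities sum to one.

\emph{Positivity.} For $u\in Z$ to the right of $b$, Lemma~\ref{lem:lineage} \emph{iv)} and Chebyshev's inequality give
\[\bP(\theta(T)=0\,|\,X,\cJ_u)\le\frac{\sigma(u,\infty)}{F_u(T)}\le\frac{u\,\sigma(u,\infty)}{|b|}.\]
By Proposition~\ref{pro:blocks} \emph{iii)}, every density is positive. By Lemma~\ref{lem:lineage} \emph{ii)}, $\bE[\sum_TF_u(T)^2\,|\,X]\le\sigma(0,u)$, which vanishes as $u\to0$. The number of clusters is at least $1/\sum_TF_u(T)^2$, so it is infinite. In particular $\theta_1<1$ almost surely.

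\emph{Non-degeneracy.} Fix $A>4$. With positive probability $\varphi<\varphi(1)$ on $[2,A]$, because this is a non-empty open condition on the path of $W$ on $[0,A]$. On this event some block $(g,d)$ contains $[2,A]$, and its cluster has $F_d(T)\ge1-2/A$. By the martingale property, $\theta_1\ge1-2/A$ with positive probability. As $A$ is arbitrary and $\theta_1<1$, the variable $\theta_1$ is not constant.

\emph{Convergence.} Fix $j\ge2$. Partition $[j]$ according to the trees that contain $j$ independent uniform vertices. Apply Lemma~\ref{lem:lineage} with $u=k$ and $s=n$, and note that two distinct lineages end at the same source with probability $1/k$. Given $R$, the law of the partition is within total variation distance
\[j^2\Big(\frac1k+\sum_{t\notin t_n(\cB_m)}x_t^2\Big)\]
of $P_j(x_{t_n(b)},b\in\cB_m)$.

In the continuum, let $u\to0$ and then $s\to\infty$ in Lemma~\ref{lem:lineage} \emph{iii)}. By Scheff\'e's lemma $\sum_T|F_s(T)-\theta(T)|\to0$. So, given $X$, the partition obtained from $j$ independent samples of $(\theta_i)$ has a law within $j^2\sum_{b\notin\cB_m}x_b^2$ of $P_j(x_b,b\in\cB_m)$. Letting $n\to\infty$ and then $m\to\infty$, Proposition~\ref{pro:blocks} shows that the sampled partitions converge in law.

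Kingman's continuity theorem \cite[Proposition~2.9]{Bertoin} states that random ranked mass partitions converge in law, coordinatewise, if and only if their sampled partitions of $[j]$ converge in law for every $j$. Since all our sequences sum to one, Scheff\'e's lemma upgrades the convergence to $\ell^1$.\qed

\subsection{Convergence of the blocks: Proof of Proposition~\ref{pro:blocks}}

Let $X^n_s=n^{-1/3}(Q(sn^{2/3})-sn^{2/3})$. Locally uniformly in $s$, we have $n^{-1/3}(q(sn^{2/3})-sn^{2/3})\to-s^2/2$. On this range $M$ has bounded jumps, and its bracket at time $sn^{2/3}$ is asymptotic to $sn^{2/3}$. The martingale central limit theorem gives $X^n\to X$ in law, and we take a coupling in which the convergence is almost sure and locally uniform. Let
\[\varphi_n(s)=-\frac{kn^{-1/3}+X^n_s}{s},\qquad\lambda_n(t)=n^{1/3}(1-1/t),\qquad S_n(t)=n^{-2/3}\,tR_t.\]
By Lemma~\ref{lem:tilt}, $S_n(t)$ is the first $s$ such that $\varphi_n(s)\ge\lambda_n(t)$, and equality holds there. The gaps in the range of $S_n$ are the intervals $(S_n(t-),S_n(t))$, and their relative lengths are exactly the $x_t$. As $c>0$, both $\varphi_n$ and its running supremum $\overline\varphi_n$ converge uniformly on compact subsets of $(0,\infty)$, to $\varphi$ and $\overline\varphi$.

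\emph{i)} We claim that a.s.\ $\overline\varphi$ is not constant in any neighbourhood of a point of $Z$. Otherwise there are rationals $q_1<q_2<q_3$ with $\sup_{(0,q_1]}\varphi=\max_{[q_2,q_3]}\varphi$. Condition on $X$ on $[0,q_1]$ and on its increments on $[q_2,q_3]$. The right-hand side is then a strictly decreasing function of the Gaussian variable $X_{q_2}-X_{q_1}$, so equality has probability zero.

Let $s\in Z$ and $0<\eta<s$. By the claim there is a level strictly between $\overline\varphi(s-\eta)$ and $\overline\varphi(s+\eta)$. For large $n$, $\varphi_n$ first reaches this level within $\eta$ of $s$. Conversely, by uniform convergence, every limit in $(0,\infty)$ of points in the ranges of the $S_n$ belongs to $Z$. Hence, for each block $b$, the midpoint of $b$ eventually lies in a gap, and the ends of this gap converge to those of $b$. We let $t_n(b)$ be the corresponding jump time, and \emph{i)} follows.

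\emph{ii)} Let $A$ be large and $\delta=An^{-1/3}$. If $\overline\varphi(A+1)<A$, then $R_{1+\delta}\ge n\delta$ for large $n$. The probability of this event tends to one as $A\to\infty$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:barrier-critical}
\lim_{A\to\infty}\limsup_{n\to\infty}\bP\big(R_t<B(t)\text{ for some $t$ with }|t-1|\ge\delta\big)=0.
\end{equation}
By \eqref{eq:tails}, the contribution of the times with $|t-1|>\delta$ tends to zero in probability as $n\to\infty$ and then $A\to\infty$.

Now fix $A$. Almost surely, for large $n$, the gaps with $|t-1|\le\delta$ lie in a compact interval $[s_1,s_2]\subset(0,\infty)$ that does not depend on $n$. The corresponding $x_t$ have sum at most $\log(s_2/s_1)$. Take $m$ such that $[s_1,s_2]\subseteq[1/m,m]$. For large $n$, those of these gaps that are not associated with $\cB_m$ have $x_t\le2/m$, since otherwise a subsequence of them would converge to a block of $\cB_m$. They contribute at most $(2/m)\log(s_2/s_1)$, which proves \emph{ii)}.

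\emph{iii)} The finiteness of $\sigma(0,\infty)$ follows from \emph{i)}, \emph{ii)} and Fatou's lemma. Let $u_A=\inf\{s:\varphi(s)>A\}$, so that $u_A\in Z$ and $u_A/A\to2$. A block $b=(g,d)$ to the right of $u_A$ has $\lambda_n(t_n(b))\to\varphi(d)>A$, and hence $t_n(b)>1+\delta$ eventually. By Fatou's lemma,
\[\bP\big(\sigma(u_A,\infty)>A^{-2}\big)\le\liminf_{n\to\infty}\bP\big(\sigma_n((1+\delta,\infty))>A^{-2}\big).\]
Since $n\delta^3=A^3$, the right-hand side vanishes as $A\to\infty$, by \eqref{eq:tails} and \eqref{eq:barrier-critical}. So $u_A\sigma(u_A,\infty)\to0$ in probability, and almost surely along a subsequence.\qed

\section{Few sources and the trees that miss the giant component}\label{sec:few}

In this section $k\to\infty$ and $k^3=o(n)$, so that $k^2\ll n^{2/3}\ll n/k$. We write $t(\lambda)=1+\lambda/k$ and $\Psi_\lambda(u)=\sqrt{\lambda^2+2u}-\lambda$. Let $\tau=t(\Lambda_n)$ be the first time when $R_t\ge n^{2/3}$, and let $I$ be the source whose tree receives the block at time $\tau$.

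Fix $m\ge1$, and split the sources into $m$ groups of size $(1+o(1))k/m$, independently of the weights. With sums over the sources $i\ne I$ of the group $l$, define
\[Y_l(\lambda)=k^{-2}\sum_iN_{t(\lambda)}(i)\qquad\text{and}\qquad S_l=k^{-3}\sum_inf_\infty(i).\]

\begin{prop}[Capture of the giant component]\label{pro:capture}
\begin{compactenum}[i)]
\item For every $A>0$, $\sup_{\Lambda_n\le\lambda\le A}|kR_{t(\lambda)}/n-2\lambda|\to0$ in probability.
\item $(\Lambda_n,Y_1(\Lambda_n),\dots,Y_m(\Lambda_n))$ converges in law to $(\Lambda,Y_1,\dots,Y_m)$ where, given $\Lambda$, the $Y_l$ are independent with Laplace transform $e^{-\Psi_\Lambda(u)/m}$.
\end{compactenum}
\end{prop}

\begin{prop}[Final sizes of the groups]\label{pro:groups}
For all $w_1,\dots,w_m>0$,
\[\bE\exp\Big(-\sum_lw_lS_l\Big)\xrightarrow[n\to\infty]{}\bE\exp\Big(-\frac1m\sum_l\Phi_\Lambda(w_l)\Big).\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
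By Proposition~\ref{pro:groups} with $m=1$, the trees other than that of $I$ have $O(k^3)=o(n)$ vertices in probability. So the tree of $I$ is w.h.p.\ the largest. Let $\xi^n$ be the ranked sequence of the other sizes divided by $k^3$, and let $S$ be its sum.

Assign the sources to $m$ groups independently and uniformly, and do the same with the atoms $\xi_i$. By Lemma~\ref{lem:bessel}, $\Phi_\lambda(w)=\int(1-e^{-wx})\mu_\lambda(dx)$. Proposition~\ref{pro:groups} therefore says that the group sums of $\xi^n$ converge in law to those of $\xi$.

Let $\Delta$ be the maximum over the groups of the sum of the group minus its largest term. The ranked group sums are within $2\Delta$ of $\xi^n$ in $\ell^\infty$. Also $\Delta^2\le\sum_lS_l^2-\sum_i(\xi^n_i)^2$, and the conditional expectation of the right-hand side given $\xi^n$ is at most $S^2/m$. The same bounds hold for $\xi$. Letting $m\to\infty$, we find that $(\xi^n,S)$ converges in law to $(\xi,\sum_i\xi_i)$ in $\ell^\infty\times\R$. Scheff\'e's lemma gives the convergence in $\ell^1$.
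\end{proof}

\subsection{The capture time: Proof of Proposition~\ref{pro:capture}}

Fix $\delta>0$. The component of a source in $\cG_{t(\delta)}$ is dominated by a Poisson$(1+\delta/k)$ Galton--Watson tree. Its size $C^\star$ satisfies $\bP(C^\star=\infty)\le2\delta/k$ and $\bE[C^\star;C^\star<\infty]=O(k)$. Hence
\begin{equation}\label{eq:early}
\bP(\Lambda_n\le\delta)\le kn^{-2/3}\,\bE\min\{C^\star,n^{2/3}\}\le2\delta+o(1).
\end{equation}
In particular $\tau>1$ w.h.p.

\emph{i)} By \eqref{eq:kolm}, $Q/q=1+O(n^{-1/3})$ in probability, uniformly on $[n^{2/3},\infty)$. For $t\ge\tau$, divide the identity $R_t=k+Q(tR_t)$ by $R_t\ge n^{2/3}$. With $z=R_t/n$ we obtain
\[\frac{1-e^{-tz}}{z}=1+o(1/k)\]
in probability, uniformly in $t\ge\tau$. For $t\le t(A)$ this first forces $z=O(1/k)$, and then $z=2(t-1)+o(1/k)$.

\emph{ii)} We use the following theorem of Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc}. If $\eps\to0$ and $n\eps^3\to\infty$, then w.h.p.\ the largest component of $G(n,(1+\eps)/n)$ has $(2+o(1))\eps n$ vertices, and all the others have fewer than $n^{2/3}$.

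Let $e_v$ be the first time when the component of $v$ in $\cG_t$ has at least $n^{2/3}$ vertices. For each $\lambda>0$, there are $(2\lambda+o(1))n/k$ vertices with $e_v\le t(\lambda)$, in probability. By exchangeability, $e_1,\dots,e_k$ is a sample without replacement from these $n$ times. So the points $k(e_i-1)$, $i\le k$, converge to a Poisson process of rate $2$ on $(0,\infty)$. Their minimum converges to $\Lambda$, and is w.h.p.\ attained only once.

Clearly $\tau\le\min_{i\le k}e_i$. By \eqref{eq:early} and \emph{i)}, the block at time $\tau$ has $(2\Lambda_n+o(1))n/k\gg n^{2/3}$ vertices. Hence w.h.p.\ $\tau=e_I<e_i$ for all other sources $i$, and $\Lambda_n\to\Lambda$ in law. Moreover the component $\Gamma$ of $I$ in $\cG_\tau$ has $(2\Lambda_n+o(1))n/k$ vertices.

For a fixed source $i$, the time $e_i$ and the component of $i$ at that time are determined by the edges with an end in that component. Consequently, given that $i$ is the unique minimiser, that $e_i=t$ and that the component is $\Gamma$, the graph induced by $\cG_t$ outside $\Gamma$ is an Erd\H{o}s--R\'enyi graph. It is only conditioned on the components of the other $k-1$ sources having fewer than $n^{2/3}$ vertices.

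It remains to study this graph when $k(t-1)\to\lambda>0$ and $k\#\Gamma/n\to2\lambda$, so that $\alpha(\#\Gamma,t)\sim\lambda/k$. Drop the conditioning for a moment. By Lemma~\ref{lem:sizes} \emph{i)}, the components of the sources have expected total size $O(k^2)=o(n^{2/3})$, so the conditioning is on an event of probability $1-o(1)$. Two sources share a component with probability $O(k^3/n)=o(1)$. Thus w.h.p.\ $N_\tau(j)$ is the size of the component of $j$, for every source $j\ne I$.

Reveal these components one at a time. As long as fewer than $n^{2/3}$ vertices have been seen and the next source is not among them, the next size is distributed like $C(r,t)$ with $r=(2\lambda+o(1))n/k$. By Lemma~\ref{lem:sizes} \emph{ii)} with $\eps=1/k$, and \eqref{eq:nu},
\begin{equation}\label{eq:laplace}
k\,\bE\big[1-e^{-uC(r,t)/k^2}\big]\to\Psi_\lambda(u),
\end{equation}
uniformly in such $r$. Multiplying the conditional Laplace transforms proves the claim.\qed

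\subsection{Growth after the capture: Proof of Proposition~\ref{pro:groups}}

Let $u_\lambda(w)=\Phi_\lambda(w)^2/2+\lambda\Phi_\lambda(w)$. Differentiating \eqref{eq:cubic} gives $\partial_\lambda\Phi=-2\Phi/(\Phi+\lambda)$. Therefore
\begin{equation}\label{eq:flow}
-\partial_\lambda u_\lambda(w)=\Phi_\lambda(w)=\Psi_\lambda(u_\lambda(w))\qquad\text{and}\qquad\lim_{\lambda\to\infty}2\lambda u_\lambda(w)=w.
\end{equation}
Fix $0<\delta<A$ with $A\ge1$, and work on the event $\{\delta\le\Lambda_n\le A\}$. Let $H_\lambda=\sum_lu_\lambda(w_l)Y_l(\lambda)$. By Lemma~\ref{lem:growth} and \eqref{eq:flow}, the drift of $e^{-H_\lambda}$ at $\lambda\ge\Lambda_n$ is
\[e^{-H_\lambda}\sum_lY_l(\lambda)\Big(\Psi_\lambda(u_\lambda(w_l))-\Big(1-\frac rn\Big)k\,\bE\big[1-e^{-u_\lambda(w_l)C(r,t(\lambda))/k^2}\big]\Big),\qquad r=R_{t(\lambda)}.\]
Choose $\eta_n\to0$ such that the supremum in Proposition~\ref{pro:capture} \emph{i)} is w.h.p.\ at most $\eta_n$, and stop the process if this bound is violated. Before that, each bracket is uniformly $o(1)$ by \eqref{eq:laplace}. The $u_\lambda(w_l)$ are bounded below on $[\delta,A]$, so the drift is $o(1)H_\lambda e^{-H_\lambda}=o(1)$. Using Proposition~\ref{pro:capture} \emph{ii)} and \eqref{eq:flow}, and letting $\delta\to0$, we obtain
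\begin{equation}\label{eq:atA}
\bE\big[e^{-H_A};\Lambda_n\le A\big]\xrightarrow[n\to\infty]{}\bE\Big[\exp\Big(-\frac1m\sum_l\Phi_\Lambda(w_l)\Big);\Lambda\le A\Big].
\end{equation}

From now on, limits are taken as $n\to\infty$ and then $A\to\infty$. Taking the $w_l$ small in \eqref{eq:atA} shows that the variables $Y_l(A)/(2A)$ are tight. Let $S_l'=nY_l(A)/(kR_{t(A)})$. By Proposition~\ref{pro:capture} \emph{i)} and \eqref{eq:flow}, the $S'_l$ are tight and $H_A-\sum_lw_lS_l'\to0$ in probability. On $\{\Lambda_n\le A\}$, the bound \eqref{eq:urn} gives
\[\bE\big[(S_l-S_l')^2\,\big|\,R,\cF_{t(A)}\big]\le S_l'\cdot\frac n{k^3}\,\sigma_n((t(A),\infty)).\]
On the same event $R_{t(A)}\ge n/k$ w.h.p., so by Lemma~\ref{lem:barrier} \emph{ii)} the process $R$ stays above $B$ after time $t(A)$. By \eqref{eq:tails}, $nk^{-3}\sigma_n((t(A),\infty))$ is then $O(A^{-3})$ in probability. Hence $S_l-S_l'\to0$ in probability, and the proposition follows from \eqref{eq:atA}.\qed

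\section{Many sources and the size of the largest tree}\label{sec:many}

In this section we set
\[\eps=(k/n)^{1/2}\to0,\qquad K=n\eps^3=k\eps=(k^3/n)^{1/2}\to\infty,\qquad t(\lambda)=1+\lambda\eps.\]
The two claims of Theorem~\ref{thm:many} are that, in probability,
\begin{equation}\label{eq:goal}
\frac{K}{\log K}\max_if_\infty(i)\to2\kappa\qquad\text{and}\qquad K\sum_if_\infty(i)^2\to\frac\pi{2\sqrt2}.
\end{equation}

We first locate $R$. By \eqref{eq:kolm}, for fixed $\lambda$,
\[k^{-1}\big(k+Q(t(\lambda)n\eps z)-n\eps z\big)\to1+\lambda z-z^2/2\]
in probability, locally uniformly in $z\ge0$. The limit changes sign at its only positive root $\rho(\lambda)$, so $R_{t(\lambda)}/(n\eps)\to\rho(\lambda)$. By monotonicity this is locally uniform in $\lambda$. Combine this with Lemma~\ref{lem:barrier}, applied with $\delta=A\eps$. For every $A\ge2$ there is a sequence $\eta_n\to0$ such that, w.h.p.,
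\begin{equation}\label{eq:good}
\Big|\frac{R_{t(\lambda)}}{n\eps}-\rho(\lambda)\Big|\le\eta_n\ \text{ for }|\lambda|\le A,\qquad R_t\ge B(t)\ \text{ for }|t-1|\ge A\eps.
\end{equation}
Let $\zeta$ be the first time when \eqref{eq:good} is violated. Before $\zeta$ we have $\alpha(R_{t(\lambda)},t(\lambda))/\eps\to a(\lambda)$, uniformly for $|\lambda|\le A$.

With $y$ as in \eqref{eq:y}, let $v=(a^2-y^2)/2$ and $G=1/(\rho v)$. Lemma~\ref{lem:ode} shows that $0<v<a^2/2$, that $G$ increases from $0$ to $2\kappa$, and that
\begin{equation}\label{eq:G}
G'=G^2\rho\int\psi(vx)\,\nu_a(dx).
\end{equation}

\subsection{An exponential supermartingale: the upper bound}

Fix a source $i$ and write $f_t=f_t(i)$. A block of relative length $x$ changes $f$ by $x(\chi-f)$, where $\chi$ is Bernoulli with parameter $f$. For $s\ge0$,
\[\bE\big[e^{s(\chi-f)}\big]-1=f\psi(s(1-f))+(1-f)\psi(-sf)\le f\psi(s).\]
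Let $\gamma$ be a positive, continuous and piecewise smooth function. By Lemma~\ref{lem:growth}, when $R_t=r$, the drift of $\exp(Kf_t/\gamma(t))$ is at most
\begin{equation}\label{eq:drift}
f_t\,e^{Kf_t/\gamma}\Big(-\frac{K\gamma'}{\gamma^2}+r\Big(1-\frac rn\Big)\bE\,\psi\Big(\frac{K\,C(r,t)}{\gamma\,r}\Big)\Big).
\end{equation}

Fix $\delta\in(0,1)$. Take $A\ge8/\delta$ so large that $G(-A)\le\delta$ and $c_1(2/A+43/A^3)\le\delta$. Define $\gamma$ by $\gamma(0)=\delta$ and
\[\gamma'(t)=c_1KD(t)\quad\text{if }|t-1|>A\eps,\qquad\qquad\gamma'(t(\lambda))=(1+\delta)\,G'(\lambda)/\eps\quad\text{if }|\lambda|<A.\]
Then $\gamma(t(\lambda))\ge G(\lambda)$ for $|\lambda|\le A$. By \eqref{eq:intD}, $\gamma(\infty)\le\overline\gamma:=2\kappa(1+\delta)+2\delta$. We check that \eqref{eq:drift} is non-positive before $\zeta$, for all large $n$.

Suppose first that $|t-1|>A\eps$. Then $K/(\gamma r)\le\alpha_0(t)^2/4$. Indeed, for $t<1$ the left-hand side is at most $2\eps\alpha_0/\delta$, and $\alpha_0\ge A\eps$. For $t>1$ it is at most $\eps^3/(\delta\alpha_0)$, and $\alpha_0\ge A\eps/4$. By Lemma~\ref{lem:sizes} \emph{i)} and \eqref{eq:D}, the second term in the bracket is at most $c_1K^2D(t)/\gamma^2=K\gamma'/\gamma^2$.

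Suppose now that $t=t(\lambda)$ with $|\lambda|<A$. Then $K/(Gr)=\eps^2(v+o(1))$. By Lemma~\ref{lem:sizes} \emph{ii)} and \eqref{eq:G}, the second term is at most
\[\frac{G^2}{\gamma^2}\,r\,\bE\,\psi\Big(\frac{K\,C(r,t)}{G\,r}\Big)=\frac{n\eps^2}{\gamma^2}\,(G'+o(1)).\]
This is less than $K\gamma'/\gamma^2=(1+\delta)n\eps^2G'/\gamma^2$ for large $n$.

The process stopped at $\zeta$ is therefore a bounded supermartingale. Since $f_0=1/k$,
\[\sum_{i\le k}\bE\big[e^{Kf_\infty(i)/\overline\gamma}-1;\,\zeta=\infty\big]\le k(e^{\eps/\delta}-1)\le2K/\delta.\]
By Markov's inequality, w.h.p.\ $K\max_if_\infty(i)\le(1+\delta)\overline\gamma\log K$. Letting $\delta\to0$ proves the upper bound in the first part of \eqref{eq:goal}.

\subsection{Large blocks that grow fast: the lower bound}

Fix $w>1/(2\kappa)$ and $\delta\in(0,1)$. For $M>0$, consider the equation
\begin{equation}\label{eq:trunc}
-\frac{d\hat v}{d\lambda}=\int\big(e^{\hat v\min\{x,M\}}-1\big)\,\nu_{a(\lambda)}(dx).
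\end{equation}
By Lemma~\ref{lem:ode} \emph{iii)}, there exist $M$ and $\lambda_0<\lambda_1$ with $\lambda_1\ge2$ that have the following property. If $\Theta(u)$ is the value at $\lambda_0$ of the solution with $\hat v(\lambda_1)=u$, and $u_0=w/\rho(\lambda_1)$, then
\[a(\lambda_0)^2/2<\Theta(u_0)<\infty.\]
The function $\Theta$ is finite and smooth in a neighbourhood of $[0,u_0]$. We take $A$ such that $[\lambda_0-1,\lambda_1]\subseteq[-A,A]$, and set $r_+(\lambda)=\lceil n\eps(\rho(\lambda)+\eta_n)\rceil$.

\emph{A branching process.} Between times $t(\lambda_0)$ and $t(\lambda_1)$, let each individual independently give birth, at rate $1-r_+/n$, to $\hat C=\min\{C(r_+,t),\lfloor M/\eps^2\rfloor\}$ new individuals. Let $Y$ be $\eps^2$ times the final population. Write $\exp(\eps^2v_n(\lambda))$ for the expectation of $e^{uY}$ when there is one individual at time $t(\lambda)$. The backward equation is
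\[-v_n'=\eps^{-1}(1-r_+/n)\,\bE\big[e^{v_n\eps^2\hat C}-1\big],\qquad v_n(\lambda_1)=u.\]
It remains valid for $u>0$ as long as its solution is finite. Indeed, the solution is analytic in $u$, and a generating function is singular at its radius of convergence. By Lemma~\ref{lem:sizes} \emph{ii)}, the right-hand side converges locally uniformly to that of \eqref{eq:trunc}. Hence $v_n(\lambda_0)\to\Theta(u)$ for $u\ge0$ up to slightly beyond $u_0$. In particular $\Theta$ is convex there. As $\Theta(0)=0$, the slope $m=\Theta'(u_0)$ satisfies $u_0m\ge\Theta(u_0)>0$.

Let $s=(1-\delta)\log K/(u_0m)$, and start the process with $\lceil s/\eps^2\rceil$ individuals at time $t(\lambda_0)$. Then $s^{-1}\log\bE e^{uY}\to\Theta(u)$ near $u_0$. Under the law tilted by $e^{u_0Y}$, Chernoff's bound shows that $Y/s\to m$ in probability. Undoing the tilt gives
\begin{equation}\label{eq:cramer}
\bP\big(Y\ge(1-\delta)ms\big)\ge\exp\big(s\,(\Theta(u_0)-(1+\delta)u_0m+o(1))\big).
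\end{equation}

\emph{Seeds.} Choose $h\in(0,1)$ such that $a^2/2<\Theta(u_0)$ on $[\lambda_0-h,\lambda_0]$. Call \emph{seed} a block with at least $s/\eps^2$ vertices that arrives while $\lambda$ is in this interval. By Lemmas~\ref{lem:growth} and~\ref{lem:sizes} \emph{iii)}, before $\zeta$ the rate of seeds per unit of $\lambda$ is at least
\[\eps\cdot n\eps(\rho+o(1))\cdot\eps e^{-(a^2/2+o(1))s}\ge Ke^{-\Theta(u_0)s}\ge K^\delta.\]
So w.h.p.\ there are at least $\frac h2Ke^{-\Theta(u_0)s}$ seeds.

The \emph{family} of a seed consists of its vertices and, recursively, of the blocks arriving after time $t(\lambda_0)$ whose join vertex is in the family. The families are disjoint, and each lies in a single tree. Before $\zeta$, every vertex receives blocks at rate at least $1-r_+/n$, with sizes that dominate $\hat C$. By thinning the arrivals and discarding vertices, we can couple the families with copies of the branching process that are independent given $\cF_{t(\lambda_0)}$. On $\{\zeta=\infty\}$, each family is at least as large as its copy.

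The number of seeds times the probability in \eqref{eq:cramer} is w.h.p.\ at least
\[K\exp\big(-((1+\delta)u_0m+o(1))s\big)=K^{\delta^2+o(1)}\to\infty.\]
Hence w.h.p.\ some tree has at least $(1-\delta)ms/\eps^2$ vertices at time $t(\lambda_1)$. If $i$ is the source of the largest tree at that time, then
\[f_{t(\lambda_1)}(i)\ge\big((1-\delta)^2-o(1)\big)\frac{\log K}{wK}.\]

\emph{Conclusion.} By \eqref{eq:tails}, and \eqref{eq:good} with $\lambda_1$ in place of $A$, $\sigma_n((t(\lambda_1),\infty))=O(1/K)$ in probability. This is negligible compared with $f_{t(\lambda_1)}(i)$. So \eqref{eq:urn} and Chebyshev's inequality give $f_\infty(i)/f_{t(\lambda_1)}(i)\to1$ in probability. Letting $\delta\to0$ and $w\to1/(2\kappa)$ completes the proof of the first part of \eqref{eq:goal}.

\subsection{The sum of squares: End of the proof of Theorem~\ref{thm:many}}

Before $\zeta$ and for $|\lambda|\le A$, Lemma~\ref{lem:sizes} \emph{ii)} gives $\bE C^p=\eps^{1-2p}(\int x^p\nu_a(dx)+o(1))$ for $p=2,3,4$. Hence the compensator of $K\sum x_t^2$ has density
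\[K\eps\,r\Big(1-\frac rn\Big)\bE\frac{C^2}{(r+C)^2}=\frac1{\rho a^3}+o(1)\]
with respect to $\lambda$, and the compensated sum has variance $O(1/K)$. By \eqref{eq:tails}, the times with $|\lambda|>A$ contribute $O(1/A)$ in probability. Writing $\sigma_n=\sigma_n((0,\infty))$ and substituting $\lambda=\sqrt2\sinh z$, we find that, in probability,
\begin{equation}\label{eq:sigma}
K\sigma_n\to\int_\R\frac{d\lambda}{\rho a^3}=\frac1{2\sqrt2}\int_\R\frac{e^{-z}}{\cosh^2z}\,dz=\frac\pi{2\sqrt2}.
\end{equation}

Now condition on $R$, and let $U_t=\sum_if_t(i)^2$, so that $U_0=1/k=o(1/K)$. If a block of relative length $x$ joins the tree of $i$, then $U$ changes by
\[x^2(1-U)+2x(1-x)(f(i)-U).\]
The second term is centred, with conditional variance at most $4x^2\sum_if(i)^3\le4x^2U^{3/2}$. So $U$ is a submartingale with mean at most $1/k+\sigma_n$, and w.h.p.\ it never exceeds $K^{-3/4}$. Stopped when it does, its martingale part has variance at most $4\sigma_nK^{-9/8}=o(K^{-2})$. Therefore $KU_\infty-K\sigma_n\to0$ in probability, and \eqref{eq:sigma} gives the second part of \eqref{eq:goal}.\qed

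\appendix
\section{Auxiliary analytic results}

\begin{lem}\label{lem:ode}
\begin{compactenum}[i)]
\item There is a unique positive solution $y$ of \eqref{eq:y}, and $y<a$.
\item With $v=(a^2-y^2)/2$, the function $G=1/(\rho v)$ satisfies \eqref{eq:G}, and increases from $0$ to $2\kappa<\infty$.
\item Let $w>1/(2\kappa)$. There exist $M$ and $\lambda_0<\lambda_1$ with $\lambda_1\ge2$ such that the solution of \eqref{eq:trunc} with $\hat v(\lambda_1)=w/\rho(\lambda_1)$ is finite on $[\lambda_0,\lambda_1]$ and has $\hat v(\lambda_0)>a(\lambda_0)^2/2$.
\end{compactenum}
\end{lem}
\begin{proof}
\emph{i)} The right-hand side of $y'=\rho/y-1$ is decreasing in $y$. So the distance between two positive solutions is non-increasing, which gives uniqueness. Since $\rho$ is increasing, a solution started in the region $0<y<\rho$ stays there and increases. Start $y_j$ in this region at time $-j$. For $j'>j$ we have $|y_j-y_{j'}|\le\rho(-j)$ on $[-j,\infty)$, and $\rho(-j)\to0$. The limit $y$ is non-decreasing, and satisfies $0\le y\le\rho$ and $(y^2/2)'=\rho-y$. The last identity prevents $y$ from vanishing on a half-line, so $y>0$. Finally, $a$ also solves $a'=\rho/a-1$, and $y\le\rho<a$ for $\lambda<0$. Solutions do not meet, so $y<a$ everywhere.

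\emph{ii)} We have $v'=\lambda-(\rho-y)=y-a$, so $v$ solves
\begin{equation}\label{eq:v}
-v'=a-\sqrt{a^2-2v}.
\end{equation}
Let $\tilde v$ be any solution of \eqref{eq:v} with values in $(0,a^2/2]$, and $\tilde y=\sqrt{a^2-2\tilde v}$. Using $\rho'=\rho/a$ and \eqref{eq:nu},
\begin{equation}\label{eq:inverse}
-(\rho\tilde v)'=\rho\int\psi(\tilde vx)\,\nu_a(dx)=\frac{\rho(a-\tilde y)^2}{2a},\qquad\text{so that}\qquad\Big(\frac1{\rho\tilde v}\Big)'=\frac2{\rho a(a+\tilde y)^2}.
\end{equation}
The first identity gives \eqref{eq:G}. As $\lambda\to-\infty$ we have $\rho\sim1/|\lambda|$ and $v\sim\lambda^2/2$, so $G(-\infty)=0$. The second identity then gives $G(\infty)=2\kappa$, which is finite because $1/(\rho a^3)$ is integrable.

\emph{iii)} Choose $\lambda_1\ge2$ with $G(\lambda_1)>1/w$, and suppose that no $M$ and $\lambda_0$ are suitable. Then, for every $M$, the solution of \eqref{eq:trunc} exists on $(-\infty,\lambda_1]$ and is at most $a^2/2$. These solutions increase with $M$. By monotone convergence in the integrated equation and \eqref{eq:nu}, their limit $\tilde v$ solves \eqref{eq:v}. We have $\tilde v(\lambda_1)>v(\lambda_1)$, and the right-hand side of \eqref{eq:v} is increasing in $v$. So $\tilde v>v$ and $\tilde y<y$ on $(-\infty,\lambda_1]$. By \eqref{eq:inverse},
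\[\frac1{\rho(\lambda)\tilde v(\lambda)}\le\frac1w-G(\lambda_1)+G(\lambda).\]
The right-hand side becomes negative as $\lambda\to-\infty$, a contradiction.
\end{proof}

\begin{lem}\label{lem:bessel}
For $\lambda>0$ and $w\ge0$, we have $\int(1-e^{-wx})\,\mu_\lambda(dx)=\Phi_\lambda(w)$.
\end{lem}
\begin{proof}
Let $F(w)$ be the integral and $\beta=4\lambda^3/9$. Define $z\ge0$ by $\cosh z=1+w/\beta$. We use the classical formula \cite[6.611]{GR}
\[\int_0^\infty e^{-x\cosh z}\,\mathsf K_{1/3}(x)\,dx=\frac{\pi}{\sin(\pi/3)}\cdot\frac{\sinh(z/3)}{\sinh z}.\]
It gives $F'(w)=2\lambda\sinh(z/3)/(3\beta\sinh z)$, and so $F=2\lambda(p-1)$ with $p=\cosh(z/3)$. Therefore
\[F(F+3\lambda)^2=2\lambda^3(4p^3-3p-1)=2\lambda^3(\cosh z-1)=9w/2,\]
which is \eqref{eq:cubic}.
\end{proof}

\end{document}
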